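# Computing the Prüfer rank and the minimal number of generators of linear groups of finite rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that computes the exact Prüfer rank of a finitely generated matrix group over a number field. When the rank is finite, a second algorithm computes the minimal number of generators. In particular, both invariants are computable for virtually polycyclic groups.

## 1. Introduction

Write $d(G)$ for the minimal number of generators of $G$, $h(G)$ for its torsion-free rank, and $\widehat G$ for its profinite completion. The Prüfer rank $\operatorname{rk}(G)$ is the supremum of $d(H)$ over finitely generated $H\le G$. For topological groups, subgroups are closed, cocycles are continuous, and generation is topological.

**Previous results.**

- A finitely generated $G\le \mathrm{GL}_n(\mathbb P)$, with $\mathbb P$ a number field, has finite rank exactly when it is virtually solvable. Detinko, Flannery and O'Brien [DFO] decide this property, compute $h(G)$, and compute an *upper bound* for $\operatorname{rk}(G)$.
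- For virtually polycyclic $G$, Linnell and Warhurst [LW] proved $d(\widehat G)\le d(G)\le d(\widehat G)+1$. Both values occur. Kassabov and Nikolov [KN] reproved this and recorded the computability of $d(G)$ as an open problem, even for virtually abelian groups.
- Conte and Klopsch [CK] showed that the rank of a virtually pro-$p$ group of finite rank is attained in an explicit finite quotient.

I know of no earlier algorithm for $\operatorname{rk}(G)$ or $d(G)$, even for polycyclic groups.

**Theorem A.** *There is an algorithm which, given a number field $\mathbb P$ and finitely many generators of $G\le \mathrm{GL}_n(\mathbb P)$, computes $\operatorname{rk}(G)\in\mathbb N\cup\{\infty\}$ exactly.*

**Theorem B.** *There is an algorithm which, given such a group $G$ of finite rank, computes $d(G)$ and a generating set of that size.*

Let $s(G)$ be the supremum of $d(\Sigma)$ over the finite sections (quotients of subgroups) $\Sigma$ of $G$.

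**Theorem C.** *For $G$ as in Theorem B, $\operatorname{rk}(G)=s(G)$. If $G$ is virtually polycyclic, then $\operatorname{rk}(G)=\operatorname{rk}(\widehat G)$.*

Theorems A and B apply to virtually polycyclic groups given by finite presentations. Such a group embeds in some $\mathrm{GL}_n(\mathbb Z)$, and an embedding can be found by search. Indeed, a representation is faithful if it preserves $h$ and is injective on the maximal finite normal subgroup, and both conditions can be checked [BCRS, DFO]. So Theorem B solves the problem recorded in [KN].

Theorem B rests on a local-global principle for generating tuples (Theorem 4.1). Theorem A rests on Theorem C and a formula for $s(G)$. I make no claim about running times. Theorem A depends on the classification of finite simple groups through (T5) and (T6) below.

## 2. Tools

By restriction of scalars we take $\mathbb P=\mathbb Q$. We use the following results.

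**(T1)** [DFO] Virtual solvability of a finitely generated $G\le\mathrm{GL}_n(\mathbb Q)$ is decidable and is equivalent to finite rank. Suppose it holds, and let $U$ be the unipotent radical. Then $G/U$ is virtually abelian. One can compute $h(G)$, a presentation of $G/U$, and finitely many normal generators of $U$. If $G_0\ge U$ has finite index and $G_0/U$ is free abelian, then $\operatorname{rk}(G_0)=h(G)$.

**(T2)** (Kopytov [Ko]; see [DF]) Membership in finitely generated virtually solvable subgroups of $\mathrm{GL}_n(\mathbb Q)$ is decidable.

**(T3)** (Gaschütz; see [KN]) If $F$ is finite and $d(F)\le d$, then every generating $d$-tuple of a quotient of $F$ lifts to a generating tuple of $F$.

**(T4)** Let $B$ be a central simple algebra over a number field $K$, and $S$ a finite set of finite places. The group of reduced norms $\operatorname{nrd}(B^*)$ consists of the elements of $K^*$ that are positive at the ramified real places [Re, 33.15]. Call $B$ *definite* if it is a quaternion algebra ramified at every place of $S\cup\infty$. If $B$ is not definite, then $\mathrm{SL}_1(B)$ has strong approximation away from $S\cup\infty$ [PR, Theorem 7.12]. The same then holds for its semidirect product with a vector group.

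**(T5)** (Lucchini [Lu], in the form quoted in [CK, §2]) Let $r$ be the largest rank of a Sylow subgroup of a finite group $F$. Then $\operatorname{rk}(F)\le r+1$. Equality requires a section $C_p^r\rtimes C_q$ in which $C_q$ acts by nontrivial scalars.

**(T6)** [CK, Corollary 2.2] If a profinite group $X$ of rank at most $r$ has an open normal pro-$p$ subgroup $F$, then $\operatorname{rk}(X)=\operatorname{rk}(X/\Phi^k(F))$ for $k=2r+\lceil\log_2r\rceil+2$. Here $\Phi^k$ is the iterated Frattini subgroup.

**Lemma 2.1.** *Let $G\le\mathrm{GL}_n(\mathbb Q)$ be finitely generated and virtually solvable. It is decidable whether a map from its generators to a finite group, or to $\mathrm{GL}_m(\mathbb Q)$, extends to a homomorphism.*

*Proof.* For a finite target, let $N$ be the kernel of the induced map on the free group $F$. The map factors through $G$ exactly when the image of $N$ in $G$ has index $|F:N|$. Schreier generators and (T2) decide this.

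For a matrix target, let $\Gamma\le G\times \mathrm{GL}_m(\mathbb Q)$ be generated by the graph of the map. We must decide whether $\Gamma\to G$ is injective. First check that $\Gamma$ is virtually solvable with $h(\Gamma)=h(G)$. The kernel is then periodic, so it embeds in the reduction of the second factor modulo an odd prime dividing no denominator. Apply the finite case to this reduction. ∎

Let $\mathcal M$ be the class of finitely generated virtually metabelian groups of finite rank. In (T1) we have $G/U'\in\mathcal M$. Since $U$ is nilpotent,
$$d(G)=d(G/U').\tag{1}$$

By P. Hall's theorems [LR], each $G\in\mathcal M$ is residually finite and satisfies the maximal condition on normal subgroups. Hence its periodic normal subgroups are finite. Its abelian normal subgroups are finitely generated modules, in which submodules of full rank have finite index.

A *base* of $G$ is a torsion-free abelian normal subgroup $M_0$ of maximal rank subject to $G/M_0$ being virtually abelian. An *atom* is a torsion-free abelian normal subgroup $M$ such that $M\otimes\mathbb Q$ is irreducible. By maximality, every infinite normal subgroup meets $M_0$ nontrivially, and so contains an atom.

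Let $\rho:G\to\mathrm{GL}(V)$ be an irreducible finite-dimensional representation over $\mathbb Q$. Then $\rho(G)$ is virtually abelian. Put
$$\Lambda=\mathbb Z\rho(G),\qquad A=\mathbb Q\rho(G),\qquad D=\operatorname{End}_G(V),\qquad K=Z(A).$$
The ring $\Lambda$ is finite over its centre, which is a finitely generated ring. The normalization of this centre is a ring $R$ of $S$-integers of $K$. The $R$-order $\mathfrak O=R\Lambda$ contains $\Lambda$ with finite index.

Inflation-restriction gives the following fact.

**(H)** For nontrivial irreducible $V$, we have $H^1(G,V)=0$ if some abelian normal subgroup acts nontrivially, or if $G$ is central-by-finite.

In particular, $H^1(\rho(G),V)=0$ for every irreducible $V$.

## 3. Lifting generators

Throughout Sections 3 and 4, $G\in\mathcal M$ and $d(\widehat G)\le d$. All tuples have length $d$.

**Lemma 3.1.**

1. *If $T\trianglelefteq G$ is finite, there is a normal subgroup $N$ of finite index such that any tuple generating both $G/T$ and $G/N$ generates $G$. Every generating tuple of $G/T$ lifts to one of $G$.*
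2. *For irreducible $V$, $\dim Z^1(G,V)\le d\dim V$.*

*Proof.* (1) Let $N$ be the intersection of all subgroups of index at most $|T|$. For the second assertion, apply (T3) to $G/N$.

(2) Let $I$ be the augmentation ideal and $E_0=\Lambda\otimes_{\mathbb ZG}I$. Cocycles with values in a $\Lambda$-module correspond to homomorphisms from $E_0$. For a prime $\ell$, the universal cocycle $G\to E_0/\ell E_0$ factors through a finite quotient of $G$. So $E_0/\ell E_0$ is a $d$-generated $\Lambda$-module. Taking $\ell$ large gives $\dim (E_0\otimes\mathbb Q)\le d\dim A$. ∎

Call $V$ *critical* if equality holds in (2). Call an atom $M$ *critical* if $V=M\otimes\mathbb Q$ is critical and the inclusion $M\to V$ extends to a cocycle on $G$.

The next lemma is in the spirit of the lifting arguments of [LW, KN].

**Lemma 3.2.** *If $M$ is a non-critical atom, every generating tuple of $G/M$ lifts to one of $G$.*

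*Proof.* Choose lifts $g_j$. Let $F$ be free on $x_1,\dots,x_d$, and let $N$ be the kernel of the resulting map $F\to G/M$. For $m\in V^d$, let $\psi_m$ be the restriction to $N$ of the cocycle $x_j\mapsto m_j$. These maps form a $D$-space
$$\Psi\cong V^d/Z^1(G/M,V).$$
For $m\in M^d$, the homomorphism $x_j\mapsto m_jg_j$ restricts to an equivariant map $\varphi_m=\varphi_0+\psi_m:N\to M$. We need some $\varphi_m$ to be onto.

We use two observations. First, $k$ equivariant maps $N\to M$ that are independent over $D$ have joint image containing $nM^k$ for some $n\ge1$. Second, for any $n$ we can choose $m$ with $\varphi_m(N)+nM=M$, by Lemma 3.1(1).

Suppose $\varphi_0\notin\Psi$. Apply the first observation to $\varphi_0$ together with a basis of $\Psi$. It gives $\varphi_m(N)\supseteq nM$ for all $m$, and the second observation finishes the proof.

Suppose $\varphi_0\in\Psi$. Then the extension class vanishes in $H^2(G/M,V)$, so $M\to V$ extends to a cocycle. Therefore $V$ is not critical, and $Z^1(G/M,V)$ is a proper subspace of $Z^1(G,V)$. It follows that $k=\dim_D\Psi\ge2$.

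Choose a basis $\psi_1,\dots,\psi_k$ among the $\psi_m$ with $m\in M^d$, and choose $n$ as in the first observation. Choose $\varphi=\varphi_m$ that is onto modulo $n$, and write $\varphi=\sum\theta_i\psi_i$ with $\theta_i\in D$. Then $\varphi(N)\supseteq n\theta_iM$, so $n\theta_i\in O:=\operatorname{End}_G(M)$.

Changing $m$ by elements of $nM^d$, we may change each $\theta_i$ by any element of $nO$. Arrange that $\theta_1\ne0$, so that $n\theta_1M\supseteq n'M$ for some $n'\ge1$. Then arrange that $n\theta_2\equiv1\pmod{\ell O}$ for each prime $\ell\mid n'$ with $\ell\nmid n$. Now $\varphi$ is onto modulo every prime dividing $n'$, and its image contains $n'M$. So $\varphi$ is onto. ∎

## 4. A local-global principle

Let $d\ge2$ and let $V$ be critical. Then $E_0\otimes\mathbb Q\cong A^d$. After scaling, the universal cocycle is a map $\delta:G\to\mathfrak O^d$, and $E=\mathfrak O\delta(G)$ has finite index in $\mathfrak O^d$.

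For $g\in G^d$, let $\Delta_V(g)\in R$ be the reduced norm of the $d\times d$ matrix with rows $\delta(g_j)$. This function extends continuously to $\widehat G^d\to\widehat R=\varprojlim R/nR$. Put
$$\mathcal A_V=\{a\in\operatorname{nrd}(A^*):a^{\deg A}R=[\mathfrak O^d:E]_R\},$$
where the right side is the index ideal. The rows $\delta(g_j)$ span $E$ over $\mathfrak O$ exactly when $\Delta_V(g)\in\mathcal A_V$. In particular, this holds for every generating tuple.

Call a critical $V$ *exceptional* if $d=2$ and $A$ is definite. In a definite algebra, an $R$-lattice has only finitely many elements of a given reduced norm, and they can be listed. Indeed, the norm bounds their denominators at $S$, and $\operatorname{Tr}\circ\operatorname{nrd}$ is positive definite. Consequently $\mathfrak O^*/R^*$ is finite, so $\rho(G)$ is central-by-finite.

Let $Y$ be the intersection of the kernels of the affine representations $(\delta,\rho)$ for all exceptional $V$. If there are none, for instance when $d\ge3$, then $Y=G$.

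**Theorem 4.1.** *A generating tuple $\hat g$ of $\widehat G$ is a limit of generating tuples of $G$ if and only if*

- *(a) $\Delta_V(\hat g)$ lies in the closure of $\mathcal A_V$ for every critical $V$; and*
- *(b) the image of $\hat g$ in $\widehat{G/Y}$ is a limit of generating tuples of $G/Y$.*

*Proof.* Necessity is clear. For sufficiency we induct on $h(G)$. If $Y$ is finite, use (b) and Lemma 3.1(1).

Let $Y$ be infinite. For each infinite normal subgroup $M$ of $G$ inside $Y$, the hypotheses pass to $G/M$. So by induction:

(∗) There are tuples in $G^d$ arbitrarily close to $\hat g$ that generate $G/M$.

If $Y$ contains a non-critical atom $M$, apply (∗) and Lemma 3.2 to $nM$, with $n$ highly divisible. We may therefore assume that all atoms in $Y$ are critical.

**Step 1: choosing a normal subgroup.** Let $M_0$ be a base. By (H), it acts trivially on every critical module. An atom of $M_0$ that meets $Y$ trivially is mapped nontrivially by an exceptional cocycle, so it too is critical.

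Thus every irreducible submodule of $M_0\otimes\mathbb Q$ is a retract, through a cocycle. It follows that $M_0\otimes\mathbb Q$ is semisimple. Moreover, for each isotypic component $W$, of type $V$, the restriction map
$$Z^1(G,V)\to\operatorname{Hom}_G(W,V)$$
is onto, because its image is a $D$-subspace with zero common kernel. Exceptional components meet $Y$ trivially, and the other components satisfy $M_0\cap W\le Y$. Since $Y\cap M_0\ne1$, some component is non-exceptional.

We claim that some non-exceptional $W$ has $\operatorname{End}_G(W)$ not definite. This is clear if the type $V$ is trivial. If $V$ is nontrivial and $H^1(G/M_0,V)=0$, then $\operatorname{Hom}_G(W,V)\cong H^1(G,V)$. In that case $W\cong A^{d-1}$, and the claim holds because $V$ is not exceptional. By (H), the required vanishing holds when $\rho(G)$ is infinite.

It remains to treat the case where all non-exceptional types have finite image. Then $G/C$ is central-by-finite, where $C=C_G(M_0)$. Choose $C_1\trianglelefteq G$ of finite index in $C$, containing $M_0$, with $C_1'\le M_0$. The cocycles above are homomorphisms on $C$ and separate the points of $M_0$. Hence $C_1'=1$. Maximality of the base now gives $|C:M_0|<\infty$. So $G/M_0$ is central-by-finite, and (H) again gives the vanishing. This proves the claim.

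Fix such a $W$ and put $M=M_0\cap W$. Using $\delta$, identify $W$ with a submodule of $A^d$, and write $A^d=W'\oplus W$.

**Step 2: correcting the determinant.** Let $c$ be the product of $|\mathfrak O:\Lambda|$ and the order of the finite kernel of $E_0\to E$. Fix any $n\ge1$ and put $M_1=cnM$. Choose an $\mathfrak O$-lattice $L\subseteq\delta(M_1)$ spanning $W$.

Choose a finite set $T$ of finite places outside $S$ such that, for $v\notin S\cup T$, the ring $\mathfrak O_v$ is a full matrix ring over $R_v$ and $E_v\cap W_v=L_v$.

By (∗) and (a), there are $g$ arbitrarily close to $\hat g$ and $a\in\mathcal A_V$ such that $g$ generates $G/M_1$ and $a/\Delta_V(g)$ is arbitrarily close to $1$ at $T$. Here we use that all elements of $\mathcal A_V$ generate the same ideal. Let $x$ be the matrix with rows $\delta(g_j)$, and consider the $K$-variety
$$\mathcal X=\{y\in x+\operatorname{Hom}_A(A^d,W):\operatorname{nrd}y=a\}.$$

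The map $x$ is onto modulo $W$, so it has an invertible lift. By the norm theorem in (T4), the norm of this lift can be adjusted to $a$ by an automorphism of $W$. Thus $\mathcal X(K)\neq\emptyset$. The group $\operatorname{Hom}_A(W',W)\rtimes\mathrm{SL}_1(\operatorname{End}_AW)$ acts simply transitively on $\mathcal X$. Hence $\mathcal X$ has strong approximation away from $S\cup\infty$.

At every finite $v\notin S$ there is $y_v\in\mathcal X(K_v)$ such that $y_v-x$ has rows in $L_v$:

- For $v\in T$, compose $x$ with the map that is the identity on $W'$ and a scalar $u$ on $W$. Take $u$ to be the appropriate root of $a/\Delta_V(g)$ near $1$. The entries of $x$ are integral, so $y_v-x$ is as small as required.
- For $v\notin T$, the map $x:\mathfrak O_v^d\to E_v/L_v$ is onto a projective module. By Morita equivalence and a dimension count, its kernel is isomorphic to $L_v$. So it lifts to an isomorphism $\mathfrak O_v^d\to E_v$. The norm of this lift differs from $a$ by a unit, which we correct by an automorphism of $L_v$.

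Strong approximation gives $y\in\mathcal X(K)$ such that $y-x$ has rows in $L$. These rows are $\delta(m_j)$ with $m_j\in M_1$. The tuple $g'=(m_jg_j)$ then has $\Delta_V(g')=a$.

**Step 3: $g'$ generates.** Put $H=\langle g'\rangle$, so that $HM_1=G$. The rows $\delta(g'_j)$ span $E$ over $\mathfrak O$. Therefore $c$ annihilates the quotient of $E_0$ by the submodule generated by the elements $1\otimes(g_j'-1)$. So $c$ annihilates every cocycle into a $\Lambda$-module that vanishes on $H$.

The map $mh\mapsto m$ is such a cocycle from $G$ onto $M/(H\cap M)$. Hence $H\ge cM\ge M_1$, and $H=G$. Taking $n$ highly divisible makes $g'$ arbitrarily close to $\hat g$. ∎

## 5. Proof of Theorem B

We first make condition (b) effective.

**Lemma 5.1.** *Let $\mathfrak O=\prod\mathfrak O_i$ be a finite product of $R_i$-orders in definite quaternion algebras. Let $\Gamma\le\mathfrak O\rtimes\mathfrak O^*$ be finitely generated, with linear part $P$ nontrivial in each factor. Given a finite quotient $\pi:\Gamma\to F$ and $n\ge1$ with $n\mathfrak O\le\ker\pi$, one can compute the set of images in $F^2$ of the generating pairs of $\Gamma$.*

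*Proof.* Put $R=\prod R_i$, and write pairs as $(b_1,t_1),(b_2,t_2)$. The group $\operatorname{nrd}(P)$ modulo torsion is a computable free abelian group. If its rank exceeds $2$, there are no generating pairs. Otherwise, Nielsen moves take any generating pair of $\Gamma$ to one with a fixed image in this group. Then $(t_1,t_2)$ lies in a computable finite set.

Fix $(t_1,t_2)$, discarding it if both entries are $1$ in some factor. In each factor define
$$\varphi(b_1,b_2)=b_2-(t_2-1)(t_1-1)^{-1}b_1,$$
interchanging the indices if $t_1=1$ there. For a generating pair, the rows $(t_j-1,b_j)$ span a known submodule of finite index in $\mathfrak O^2$. By row reduction, the ideal $\operatorname{nrd}\varphi(b)\,R$ is therefore known, and it is nonzero in each factor.

Two kinds of automorphism of $\Gamma$ preserve $\pi$ and all linear parts:

- the maps $(b,t)\mapsto(ub,t)$, for $u\in R^*$ with $u\equiv1\pmod n$;
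- conjugation by translations in $n\mathfrak O$.

Using the first kind, we move $\operatorname{nrd}\varphi(b)$, and hence $\varphi(b)$, into a computable finite set. This needs only the standard algorithms for $S$-units and principal ideals [Co]. The second kind translates $b$ through a computable subgroup of finite index in $\mathfrak O^2\cap\ker\varphi$.

We are left with finitely many candidate pairs. Use (T2) to retain those that generate $\Gamma$, and close the set of their images under Nielsen moves. ∎

**The quotient $G/Y$ has this form.** For an exceptional module $V_i$, the space of cocycles is spanned over $D_i$ by the coboundaries and one further cocycle $\delta_i$, which we scale into $\mathfrak O_i$. Any finite set of such modules gives an image $\Gamma\le\mathfrak O\rtimes\mathfrak O^*$ of $G$.

By (H), $H^1(P,V_i)=0$, so $\delta_i$ is nonzero on the translation subgroup of $\Gamma$. The $V_i$ are pairwise non-isomorphic, so the translations span $\bigoplus V_i$. In particular there are at most $h(G)/4$ exceptional modules, and using all of them gives $\Gamma\cong G/Y$. Finally, $\mathfrak O$ is a finitely generated $\mathbb Z[P]$-module. So every normal subgroup of finite index in $\Gamma$ contains some $n\mathfrak O$.

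When $\mathfrak O$ is finitely generated over $\mathbb Z[P]$, the inclusion $n\mathfrak O\le\ker\pi$ has a finite checkable witness. The witness is a finite set $\Omega\ni1$ with $n\Omega\subseteq\ker\pi$, together with identities showing that $\mathbb Z[P]\Omega$ is closed under right multiplication by ring generators of $\mathfrak O$.

**The algorithm.** Now let $G$ be the input of Theorem B, and fix $d$. A *test* consists of a finite quotient $G\to F$ and a subset of $F^d$ containing the images of all generating $d$-tuples of $G$. By Lemma 2.1 we can enumerate the following tests.

1. For each finite quotient $F$, the set of its generating tuples.
2. For each $S$-order $\mathfrak O$ in a simple algebra, each homomorphism $(\delta,\rho):G\to\mathfrak O^d\rtimes\mathfrak O^*$ with $\mathfrak O\delta(G)$ of full rank, and each $n$: the condition $\Delta(g)\in\mathcal A+nR$. Here $\Delta$ and $\mathcal A$ are defined as in Section 4. The set $\mathcal A$ is empty or is a coset of a subgroup of finite index in $R^*$. It is computable by (T4) and [Co].
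3. For $d=2$, each quotient $\Gamma$ of $G$ and each witnessed $(\pi,n)$ as in Lemma 5.1: the set computed there.

Search simultaneously for a generating $d$-tuple, using (T2), and for finitely many tests that no tuple passes together. The latter property can be checked in a finite quotient, and it proves $d(G)>d$.

Suppose the second search never stops. By compactness, some $\hat g\in\widehat G^d$ passes every test. If $d\ge2$, its image satisfies the hypotheses of Theorem 4.1 for $G/U'$, so $d(G)\le d$ by (1). If $d\le1$, residual finiteness shows that $G$ is abelian, and again $d(G)\le d$. So the first search stops.

Running this for $d=0,1,2,\dots$ proves Theorem B. ∎

## 6. Proof of Theorem C

Clearly $s(G)\le\operatorname{rk}(G)$. For the converse, apply (1) to each finitely generated subgroup. It then suffices to prove the following.

**Proposition 6.1.** *If $G\in\mathcal M$, then $d(G)\le s(G)$.*

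*Proof.* Write $h=h(G)$. For a base $M_0$ and a large prime $p$, the group $G/pM_0$ contains $C_p^{h(M_0)}\times\mathbb Z^{h-h(M_0)}$. So $h\le s(G)$.

Suppose $s(G)\le d<d(G)$, with $h$ minimal. Residual finiteness gives $d\ge2$. By Lemma 3.1 we may assume that $G$ has no nontrivial finite normal subgroup. By Lemma 3.2 and minimality, every atom is critical.

Choose an atom $M$. Put $V=M\otimes\mathbb Q$, $m=\dim V$, $C=\ker\rho$ and $k=\dim_DH^1(G,V)$. Cocycles representing a basis of $H^1(G,V)$ define
$$\alpha:G\to V^k\rtimes\rho(G).$$
Since $H^1(\rho(G),V)=0$, the image $\alpha(C)$ spans $V^k$. All $V$-valued cocycles vanish on $N=\ker\alpha$, and
$$h(N)+km+h(\rho(G))=h\le d.\tag{2}$$
Criticality gives $k\dim D=(d-1)m$ if $V$ is nontrivial, and $k=d$ if $V$ is trivial.

*Case $m\ge2$.* Since $\dim D\le m$, (2) forces $d=m=\dim D=2$, $k=1$, $N=1$, and $\rho(G)$ finite. So $\rho(G)$ is cyclic of order $3$, $4$ or $6$. The module $C$ has rank one over the Gaussian or Eisenstein integers, and is therefore cyclic. Hence $d(G)\le2$, a contradiction.

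*Case $m=1$, $N\ne1$.* By (2), $h(N)=1$ and $\rho(G)=\{\pm1\}$. Choose an atom $M'\le N$, on which $G$ acts by a character $\rho'$. Since $M'$ is critical and $V$-valued cocycles vanish on it, $\rho'\ne\rho$.

The group $G/M'$ has a normal lattice of finite index on which it acts by $\rho$. So it has finite abelianization, and $H^1(G/M',\mathbb Q(\rho'))=0$. Hence $\rho'$ takes values in $\{\pm1\}$ and $\dim H^1(G,\mathbb Q(\rho'))\le1$. Criticality of $M'$ forces $d=2$ and $\rho'\neq1$. Choose $g$ with $\rho(g)=\rho'(g)=-1$. Then $\langle g\rangle MM'$ maps onto $C_2^3$, a contradiction.

*Case $m=1$, $N=1$.* Now $G$ consists of maps $x\mapsto tx+b$ of $\mathbb Q^k$. Its translation subgroup $C$ is free of rank $k$ over $\Lambda\subseteq\mathbb Q$. If $\rho(G)$ is trivial or cyclic, then $G$ is $d$-generated.

Otherwise $k=d-1$ and $\rho(G)=\langle t\rangle\times\langle-1\rangle$. Choose the origin so that $\varepsilon:x\mapsto-x$ lies in $G$, and take $g:x\mapsto tx+b$ in $G$. The commutator $[g,\varepsilon]$ is translation by $2b\in C$. Changing $g$ within $Cg$ changes $2b$ by an arbitrary element of $2C$.

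If $2b$ can be made part of a basis of $C$, then $g$, $\varepsilon$ and $k-1$ translations generate $G$, a contradiction. If it cannot, then $2\notin\Lambda^*$ and we can take $b=0$. Then $G$ maps onto $C/2C\times C_2^2\cong C_2^{d+1}$, again a contradiction. ∎

In a virtually polycyclic group, the profinite topology induces the profinite topology on every subgroup. So $s(G)=\operatorname{rk}(\widehat G)$, which completes the proof of Theorem C. ∎

## 7. Proof of Theorem A

By (T1) we may assume that $G\ne1$ is virtually solvable. Put $Q=G/U$ and $h=h(G)$. Compute $G_0\trianglelefteq G$ of finite index, containing $U$, with $G_0/U$ free abelian. The letters $A,D,W,\Lambda$ receive new meanings in this section.

For a character $\lambda:H\to\mathbb F_p^*$ and an $H$-module $B$, put
$$z(H,\lambda)=\dim Z^1(H,\mathbb F_p(\lambda)),\qquad e(B)=\dim\operatorname{Hom}_H(B,\mathbb F_p(\lambda)).$$
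Let $z_p(G)$ be the maximum of $1$ and all $z(H,\lambda)$ with $H\le G$. We have $z(H,\lambda)\le d(H)$, with equality for the groups $C_p^r$ and $C_p^r\rtimes C_q$ of (T5) and suitable $\lambda$. So Theorem C and (T5) give
$$\operatorname{rk}(G)=\max_pz_p(G).\tag{3}$$

We will repeatedly use the following. If $B\trianglelefteq H$ is abelian and $\lambda(B)=1$, then
$$z(H,\lambda)\le z(H/B,\lambda)+e(B),\tag{4}$$
with equality when $B$ is complemented.

### 7.1 Large primes

**Lemma 7.1.** *If $p\nmid 2|G:G_0|$, then $z_p(G)\le\max(h,z_2(G))$.*

*Proof.* Suppose $z(H,\lambda)>\max(h,1)$. The subgroup $K=H\cap G_0\cap\ker\lambda$ has index prime to $p$ in $H$. It has an $H$-invariant series with torsion-free abelian factors: $B_0=K/(K\cap U)$, and factors $B_i$ induced by a central series of $U$. Hence
$$\dim H^1(H,\mathbb F_p(\lambda))\le\sum e(B_i)\le h(K)\le h.$$
All these must be equalities, and $\lambda\ne1$. So each $B_i\otimes\mathbb Z_p$ is a lattice on which $H$ acts by $\lambda$ modulo $p$.

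Choose $x\in H$ with $\lambda(x)\ne1$. If $x$ acts with finite order on $B_i$, then it acts as $-1$. Indeed, the first congruence subgroup over $\mathbb Z_p$ is torsion-free, so $x$ acts as a nontrivial scalar root of unity, and this scalar is rational.

This applies to $B_0$. A power of $xU$ lies in $B_0$ and is both fixed and inverted by $x$, so $xU$ has finite order. Therefore $x$ acts as $-1$ on every $B_i$. As $x$ inverts $B_0$, squares of elements of $K$ act trivially on every $B_i$.

So $K_1=K^2(K\cap U)$ is torsion-free nilpotent, and $x$ has only the eigenvalue $-1$ on its Lie algebra. Thus $K_1$ is abelian. A power of $x$ lies in $K_1$, so $x$ inverts $K_1$. For any $\mathbb Z^h\le K_1$, the group $\langle x\rangle\mathbb Z^h$ maps onto $C_2^{h+1}$. Hence $z_2(G)\ge h+1=z(H,\lambda)$. ∎

### 7.2 Compact models at a fixed prime

Fix $p$, and let $\mathfrak u$ be the $\mathbb Q_p$-Lie algebra spanned by $\log U$. The eigenvalues of $G_0$ on $\mathfrak u$ are characters $\chi$ of $G_0/U$ with values in a finite extension of $\mathbb Q_p$. Let $q$ be the size of its residue field, and define $G_1$ by
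$$A=G_1/U=(G_0/U)^{q-1}.$$
The *weights* are the homomorphisms $v_p\circ\chi:A\to\mathbb Q$.

Let $L$ be the closure of $G$ in $\mathrm{GL}_n(\mathbb Q_p)\times Q$, with $Q$ discrete. Let $L_1$ and $\bar U$ be the closures of $G_1$ and $U$. Then $\bar U$ is open in both $L$ and $\exp\mathfrak u$, and $L/\bar U=Q$. We record three facts.

**(P1)** *An element of $G_1$ acts unipotently on every finite elementary abelian $p$-section of $U$ that it normalizes.*

Every $\mathbb Z_p$-submodule of $\mathbb Q_p^m$ is a subspace extended by a lattice. So the eigenvalues on such a section are reductions of unit eigenvalues on $\mathfrak u$. These reduce to $1$ by the choice of $G_1$.

**(P2)** *A homomorphism from $H\le G$ to a finite group that maps $H\cap U$ to a $p$-group extends continuously to the closure of $H$ in $L$.*

Its kernel contains $\exp\mathcal L$ for a full $\mathbb Z$-lattice $\mathcal L$ in the rational Lie algebra of $H\cap U$. Any element of $H$ close to $1$ has a power prime to $p$ in $\exp\mathcal L$, and so lies in the kernel.

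**(P3)** *Let $\Gamma\le L$ be abstractly finitely generated, and let $\mathfrak n$ be a $\Gamma$-invariant ideal of $\mathfrak u$. If $\Gamma\cap L_1$ has only unit eigenvalues on $\mathfrak u/\mathfrak n$, then $\Gamma\cap\bar U$ is relatively compact modulo $\exp\mathfrak n$.*

The action of $\Gamma$ on the lower central factors of $\mathfrak u/\mathfrak n$ is virtually abelian with unit eigenvalues, so it is bounded. Rescaling blocks and using finite generation, we see that the whole action is bounded. Now $\Gamma\cap\bar U$ is the normal closure of a finite set, and a bounded subset of a unipotent $p$-adic group generates a bounded subgroup.

**The divisible part.** Let $\mathfrak d$ be the $G$-submodule of $\mathfrak u$ generated by the contracting subspaces of the generators of $G_1$ and their inverses. It is $U$-invariant, hence an ideal. All weights on $\mathfrak u/\mathfrak d$ vanish. Since $\bar U$ is open and $G$-invariant, it contains $D=\exp\mathfrak d$. By (P3), $\bar U/D$ is compact. Put
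$$\mathfrak d_0=\mathfrak d,\quad\mathfrak d_{i+1}=[\mathfrak u,\mathfrak d_i],\quad D_i=\exp\mathfrak d_i,\quad W_i=\mathfrak d_i/\mathfrak d_{i+1},\quad W=\bigoplus W_i.$$
The $Q$-module $W$ is the direct sum of its weight spaces.

For $P\le Q$, let $Z(P)$ be the set of weights vanishing on $P\cap A$. Let $W(P)=\bigoplus W_i(P)$ be the sum of the corresponding weight spaces. We use the same notation for subgroups of $L$, through their images in $Q$. The group $P$ preserves a $\mathbb Z_p$-lattice $\Lambda_P$ in $W(P)$, and $P\cap A$ acts unipotently on $\Lambda_P/p\Lambda_P$.

Call $P$ *saturated* if $P\cap A=\bigcap_{\omega\in Z(P)}\ker\omega$. Multiplying any $P$ by this intersection gives a saturated subgroup with the same set $Z(P)$. There are finitely many possibilities for $P\cap A$ and $PA$ with $P$ saturated. Given these, the $A$-conjugacy classes of $P$ are classes of complements, indexed by the finite group $H^1(PA/A,A/(P\cap A))$. So integer linear algebra yields a finite set $\mathcal P_p$ representing all saturated subgroups up to conjugacy.

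**The models.** Let $\widetilde G$ be the completion of $G$ with respect to the pro-$p$ topology on $G_1$, and let $\widetilde G_1$ be the closure of $G_1$ in it. By (P2) there is a continuous map $L\to\widetilde G$, and it kills the divisible group $D$. For saturated $P$, let $J_P\le\widetilde G$ be the closure of the preimage of $P$ in $G$. It acts continuously on $\Lambda_P$. Define the virtually pro-$p$ group
$$X_{p,P}=\Lambda_P\rtimes J_P.$$

**Proposition 7.2.** $z_p(G)=\max_{P\in\mathcal P_p}z_p(X_{p,P})$.

*Proof of $\le$.* Let $H\le G$ with $z(H,\lambda)\ge2$. First, $\lambda$ is trivial on $H\cap G_1$. Otherwise, a cocycle that is not a coboundary would map $H\cap G_1$ onto a nonabelian subgroup of $\mathbb F_p\rtimes\mathbb F_p^*$. The image of $H\cap U$ would be $\mathbb F_p$, contradicting (P1). By (P2), $\lambda$ and all the cocycles extend to the closure $Y$ of $H$ in $L$.

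After conjugating, choose $P\in\mathcal P_p$ containing the image of $Y$, with $Z(P)=Z(Y)$. Let $J\le J_P$ be the closure of $H$ in $\widetilde G$.

We show that cocycles vanishing on $Y\cap D$ extend to $J$. Closed subgroups of a unipotent $p$-adic group are open in algebraic subgroups, so they have closed images modulo $D$. Such a cocycle therefore vanishes on $Y\cap O$ for some open $O\trianglelefteq L$ with $D\le O\le\bar U$. By (P1), $L_1/O$ is a finitely generated nilpotent group. Its pro-$p$ topology induces the pro-$p$ topology on each subgroup, which gives the extension.

Let $B_i\subseteq W_i$ be the image of $Y\cap D_i$. By (4),
$$z(H,\lambda)\le z(J,\lambda)+\sum e(B_i).$$
Modulo its largest subspace, $B_i$ is a $Y$-invariant lattice, so only weights in $Z(P)$ occur in that quotient. Thus $B_i$ is the sum of $B_i\cap W(P)$ and a divisible group. Hence $e(B_i)\le e(B_i\cap p^{-k}\Lambda_P)$ for large $k$. The module $B=\bigoplus(p^kB_i\cap\Lambda_P)$ lies in $\Lambda_P$, and $z(B\rtimes J,\lambda)\ge z(H,\lambda)$ by (4).

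*Proof of $\ge$.* Call $(Y,\lambda,\Lambda)$ a *configuration* if $Y$ is an open subgroup of $L$ containing $D$, the character $\lambda$ of $Y$ is trivial on $Y\cap L_1$, and $\Lambda$ is a full $Y$-invariant lattice in $W(Y)$. Its *value* is $z(Y/D,\lambda)+e(\Lambda)$.

In computing $z_p(X_{p,P})$ it suffices to consider open subgroups $X'$. Given $(X',\lambda)$, put $\Lambda=X'\cap\Lambda_P$. Let $Y$ consist of the elements of $L$ lying over $P$ that map into the projection of $X'$ to $J_P$. By (4), this is a configuration of value at least $z(X',\lambda)$.

It therefore suffices to show that every configuration has value at most $z_p(G)$. Let $A_Y\le A$ be the image of $Y\cap L_1$. We induct on the number of weights that do not vanish on $A_Y$. Let $T$ be the set of nonzero restrictions $\eta$ of weights to $A_Y$ for which $-\eta$ is also such a restriction. Write $|T|=2t$.

*Case $t>0$.* We shrink $Y$ in three steps.

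1. Pass to the preimage of a Sylow $p$-subgroup of $Y/(Y\cap L_1)$. Then $\lambda$ becomes trivial. Restriction is injective on $H^1$, so $z$ drops by at most $\epsilon$, where $\epsilon=0$ for $p=2$ and $\epsilon=1$ otherwise.
2. Pass to the pointwise stabilizer of $T$. A $p$-subgroup of $\mathrm{Sym}(2t)$ is generated by $\lfloor 2t/p\rfloor$ elements [KP], so $z$ drops by at most this number.
3. By transfer, each $\eta\in T$ now extends to a homomorphism from the whole group to $\mathbb Q$. Pass to their common kernel $Y'$. The quotient is free abelian of rank at most $t$, so $z$ drops by at most $t$.

The total loss is at most $\epsilon+\lfloor2t/p\rfloor+t\le2t$.

On the other hand, each $\eta\in T$ gives a new nonzero summand of $W(Y')$, namely the sum of the weight spaces restricting to $\eta$. On an invariant lattice in this summand, $Y'$ acts modulo $p$ as a $p$-group. So this lattice has $e\ge1$. Add these $2t$ lattices to $\Lambda$, together with an invariant lattice in the remaining weight spaces of $W(Y')$. This gives a configuration for $Y'$ of no smaller value, and induction applies.

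*Case $t=0$.* Choose $x\in Y\cap L_1$ at which no nonzero restricted weight vanishes, and no sum of two of them vanishes. Grade $\mathfrak u$ by the valuations of the eigenvalues of $x$. No two nonzero degrees sum to zero, so the sum $\mathfrak n\subseteq\mathfrak d$ of the parts of nonzero degree is an ideal.

Thus $\mathfrak n$ is the largest $\langle x\rangle\bar U$-submodule on which $x$ has no unit eigenvalue. As $L_1/\bar U$ is abelian, $\mathfrak n$ is $L_1$-invariant. It is then the largest $L_1$-submodule with no weight in $Z(Y)$, so it is $Y$-invariant. Put $N=\exp\mathfrak n$. Then
$$D_iN/D_{i+1}N\cong W_i(Y).$$

Filtering $\Lambda$ gives invariant full lattices $\Lambda_i\subseteq W_i(Y)$ with $e(\Lambda)\le\sum e(\Lambda_i)$. Starting from $Y_0=Y/D$, we construct open subgroups $Y_i\le Y/D_iN$ that map onto $Y/D$, have compact kernel over $Q$, and satisfy
$$z(Y_{i+1},\lambda)\ge z(Y_i,\lambda)+e(\Lambda_i).$$

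Lift finitely many topological generators of $Y_i$, and let $Y^\circ\le Y/D_{i+1}N$ be the closed subgroup they generate. By (P3), its kernel over $Q$ is compact. So $Y^\circ$ maps onto $Y_i$, and $Y^\circ\cap W_i(Y)\subseteq p^{1-k}\Lambda_i$ for large $k$. Put $Y_{i+1}=Y^\circ\cdot p^{-k}\Lambda_i$. This group has full dimension, so it is open. It maps onto $(\Lambda_i/p\Lambda_i)\rtimes Y_i$, so (4) gives the required inequality.

When $D_i=1$, the preimage of $Y_i$ is an open subgroup $Y^*\le L$, and $z(Y^*,\lambda)$ is at least the value of the configuration. Since $G\cap Y^*$ is dense in $Y^*$, this value is at most $z_p(G)$. ∎

### 7.3 The formula and its evaluation

**Theorem 7.3.**
$$\operatorname{rk}(G)=\max\bigl\{\,h(G),\ \operatorname{rk}(X_{p,P})\ :\ p\text{ divides }2|G:G_0|,\ P\in\mathcal P_p\,\bigr\}.$$

*Proof.* The inequality $\le$ follows from (3), Lemma 7.1 and Proposition 7.2.

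Conversely, $h(G)\le\operatorname{rk}(G)$. By (T5), $\operatorname{rk}(X_{p,P})$ is attained by a section that is elementary abelian of some exponent $\ell$, or is a faithful scalar extension of such a group. If $\ell=p$, apply Proposition 7.2. If $\ell\neq p$, the section has no nontrivial normal $p$-subgroup. It is then a section of $J_P$, and hence of $G$. ∎

It remains to compute $\operatorname{rk}(X)$ for $X=X_{p,P}$.

The algebra $\mathfrak u$ is the $G$-invariant Lie algebra generated by the logarithms of normal generators of $U$. The weights and the spaces $\mathfrak d$ and $W(P)$ are found by linear algebra over number fields with a chosen place above $p$. To find $\Lambda_P$, close any lattice under the generators of $P$ and their inverses.

We have $\operatorname{rk}(X)\le\dim W+h+|G:G_1|$. Let $k$ be the integer that (T6) gives for this bound. Choose $k'\ge k$ such that $p^{k'}$-th powers in $P\cap A$ act trivially on $\Lambda_P/p^k\Lambda_P$.

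The pro-$p$ group $\widetilde G_1$ has rank at most $h$. So it has a powerful open normal subgroup of explicitly bounded index, and the $j$-th Frattini subgroup of a powerful group consists of $p^j$-th powers [DDMS, Chapter 3]. We can therefore compute $i$ such that every element of $\Phi^i(\widetilde G_1)$ is a $p^{k'}$-th power in $\widetilde G_1$.

Put $J_1=J_P\cap\widetilde G_1$. The quotient $\widetilde G_1/J_1\cong(A/(P\cap A))\otimes\mathbb Z_p$ is torsion-free. So $J_P\cap\Phi^i(\widetilde G_1)$ consists of $p^{k'}$-th powers of elements of $J_1$. Hence
$$N=p^k\Lambda_P\rtimes\bigl(J_P\cap\Phi^i(\widetilde G_1)\bigr)$$
is normal in $X$ and lies in $\Phi^k(\Lambda_P\rtimes J_1)$. By (T6), $\operatorname{rk}(X)=\operatorname{rk}(X/N)$.

Finally, the finite group $X/N$ can be constructed. Lemma 2.1 lists all homomorphisms to $C_p$ from a finitely generated subgroup of $G$. Iterating this with Schreier generators computes the finite quotient $\widetilde G/\Phi^i(\widetilde G_1)$ of $G$. The image of $J_P$ in it is generated by the image of $U$ and lifts of generators of $P$, and its action on $\Lambda_P/p^k\Lambda_P$ is known. Listing the subgroups of $X/N$ gives its rank. This proves Theorem A. ∎
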